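\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\tO}{\widetilde{\mathcal O}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bc}{\mathbf c}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\oHom}{\overline{\Hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The category $\cO$ for quasi-lisse affine vertex algebras]{The category $\cO$ for a family of quasi-lisse affine vertex algebras of types $D$ and $E$}
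\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adamovi\'c and Vukorepa proved that $L_{-14/3}(D_4)$ is quasi-lisse, with one irreducible ordinary module and $405$ irreducible modules in the category $\cO$. We determine the whole category $\cO$, with generalized weight spaces allowed, for a family of non-admissible levels in types $D$ and $E$ which contains all their levels $-6+\frac{4}{2m+1}$.

Ordinary modules are completely reducible at these levels. Every block of the category $\cO$ is the module category of one finite-dimensional graded symmetric algebra, which does not depend on the denominator of the level. We compute its Cartan matrix and the maximal size of a Jordan block of $L(0)$, which is unbounded in the family. For $L_{-6+4/(2m+1)}(D_4)$ there are $(2m+1)^4$ blocks, and we classify all their indecomposable modules. We also decide whether the category $\cO$ is tame or wild at every non-admissible rational level above the critical one in types $D$ and $E$.
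\end{abstract}
\maketitle

\section{Introduction}

Let $L_k(\g)$ be the simple affine vertex algebra of level $k$ attached to a simple Lie algebra $\g$. Throughout, $\g$ has type $D$ or $E$, rank $\ell$ and Coxeter number $h$, and
\[
k=-h+\frac pq,\qquad p,q\in\Z_{>0},\quad (p,q)=1 .
\]
Let $\tO_k$ be the category of $L_k(\g)$--modules which are sums of finite-dimensional generalized weight spaces for the Cartan subalgebra $\hat\h$ of $\hat\g$, and whose weights are bounded above by a finite set. The category $\cO_k\subset\tO_k$ consists of the modules on which $\hat\h$ is semisimple, and $KL_k\subset\tO_k$ of those on which $\g$ acts locally finitely. If $p\ge h$, the level is admissible and $\cO_k$ is semisimple by a theorem of T.~Arakawa \cite{Ar2}. We are interested in $p<h$.

D.~Adamovi\'c and I.~Vukorepa \cite{AV1} considered the levels $k_m=-6+\frac4{2m+1}$ for $D_4$. They conjectured that $L_{k_m}(D_4)$ is quasi-lisse, and that $KL_{k_m}$ is a semisimple braided tensor category with one irreducible object. Their main theorem is the case $m=1$. The closest related results are the following.
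\begin{itemize}
\item The category $\cO_{k_m}$ has $5$ irreducible objects for $m=0$ \cite{P} and $405$ for $m=1$ \cite{AV1}. The integer levels of the Deligne series are treated in \cite{ArM}. These classifications use explicit singular vectors.
\item Adamovi\'c, X.~Dai and K.~Sun \cite{ADS} classified the quasi-lisse simple affine vertex algebras. This settles the first half of the conjecture.
\item For integer levels, P.~Shan, W.~Yan and Q.~Zhao \cite{SYZ1,SYZ2} proposed a description of irreducible modules by Kazhdan--Lusztig cells. S.~Jin \cite{J} found the irreducible objects in the vacuum block of $L_{-1}(D_\ell)$. Characters for the subregular cell are computed in \cite{BKK}.
\item A logarithmic $L_{-14/3}(D_4)$--module is constructed in \cite{AV2}, in connection with predictions of D.~Xie \cite{X}.
\end{itemize}

In this article we determine the entire category $\tO_k$ for the following numerators $p$ and all denominators $q$.
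\begin{equation}\label{table}
\begin{array}{c|c|c|c}
\g & p & a & e\\ \hline
D_\ell & 2\lceil \ell/2\rceil\le p\le 2\ell-3 & \ell-1-\lfloor p/2\rfloor & [2\ell-2a-1,\,2a+1]\\
E_6 & 9\le p\le 11 & 1 & E_6(a_1)\\
E_7 & 14\le p\le 17 & 1 & E_7(a_1)\\
E_7 & 12\le p\le 13 & 2 & E_7(a_2)\\
E_8 & 24\le p\le 29 & 1 & E_8(a_1)\\
E_8 & 20\le p\le 23 & 2 & E_8(a_2)
\end{array}
\end{equation}
Here $a$ is the number of roots of height $p$. The last column lists the non-regular nilpotent elements $e\in\g$ whose centralizer in the adjoint group is unipotent. The Springer fibre $\mathcal B_e$ has dimension $a$. By \cite[Theorem 1.1]{ADS}, $L_k(\g)$ is quasi-lisse in all these cases, and we use this fact.

Our main result is:

\begin{theorem}\label{main}
Let $(\g,p)$ be as in \eqref{table}, and let $q$ be any positive integer prime to $p$.
\begin{itemize}
\item[(1)] The category $KL_k$ is semisimple. The number $n_p$ of its irreducible objects is finite and independent of $q$.
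\item[(2)] Every extension of two $L_k(\g)$--modules in the category of $V^k(\g)$--modules is an $L_k(\g)$--module.
\item[(3)] The category $\tO_k$ is the direct sum of $n_p\,q^\ell$ blocks. Each block is equivalent to the category of finite-dimensional modules over a finite-dimensional algebra $A_e$ which depends only on $e$.
\item[(4)] The algebra $A_e$ is symmetric, so projective and injective objects of $\tO_k$ coincide. It is non-negatively graded with top degree $2a$, it has $\dim H^*(\mathcal B_e)$ irreducible modules, and its graded Cartan matrix is given by the Kazhdan--Lusztig structure constants \eqref{cartan}.
\item[(5)] In every block, the maximal size of a Jordan block of $L(0)$ is $a+1$.
\end{itemize}
\end{theorem}

For $a=1$ we can list all indecomposable modules, and this is exactly the range of non-admissible levels in which $\cO_k$ is tame. Put $b=2,3,4,6$ for $\g=D_\ell,E_6,E_7,E_8$. The \emph{zigzag algebra} of an affine Dynkin tree is the path algebra of the doubled tree, modulo the relations that paths of length two between distinct vertices vanish and that all $2$-cycles at a vertex are equal.

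\begin{theorem}\label{type}
Let $p<h$.
\begin{itemize}
\item[(1)] If $p\ge h-b$, then $A_e$ is the zigzag algebra of the Dynkin diagram of $\hat\g$, and $\tO_k$ is tame. In each block of $\cO_k$, the vectors of composition multiplicities of indecomposable modules are exactly the positive roots of $\hat\g$. A non-simple real root occurs for exactly two modules, and an imaginary root occurs for one-parameter families. The only further indecomposable objects in the block of $\tO_k$ are its $\ell+1$ projective ones.
\item[(2)] If $p<h-b$, then $\cO_k$ is wild: the category of finite-dimensional representations of a wild quiver has an exact full embedding into $\cO_k$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{D4}
For every $m\ge0$, the category $KL_{k_m}$ for $D_4$ is semisimple, and $L_{k_m}(D_4)$ is its only irreducible object. Together with \cite{ADS}, this proves the conjecture of \cite{AV1}. Moreover,
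\[
\tO_{k_m}\simeq\bigl((\Lambda\C^2\rtimes Q_8)\text{\rm -mod}\bigr)^{\oplus(2m+1)^4},
\]
where $Q_8\subset SL_2(\C)$ is the quaternion group. In particular, $\cO_{k_m}$ has $5(2m+1)^4$ irreducible objects.
\end{corollary}

The proof uses no formulas for singular vectors. Its steps are the following.
\begin{itemize}
\item We classify the irreducible modules by means of twisting functors and intertwining operators. The classification shows that the maximal ideal of $V^k(\g)$ is idempotent.
\item P.~Fiebig's structure theorem then presents a block as a quotient of a category of singular Soergel bimodules. This quotient is free and symmetric over a commutative ring $E$.
\item We compute $E$ by comparing a trace formula with the growth of translations on a cell module.
\end{itemize}
Frobenius algebras attached to cells are familiar from the $2$-representation theory of Soergel bimodules \cite{MMMTZ}, where the subregular cell gives zigzag algebras \cite{KM}. The last step shows that a block of $\tO_k$ is no larger than such a cell algebra.

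There are further quasi-lisse levels, for which the centralizer of the relevant nilpotent element is disconnected. Theorem \ref{type}(2) applies to them, but we do not determine their blocks.

\section{Preliminaries}

\subsection{Affine vertex algebras}
Let $\Delta$, $W$, $Q$, $P$ be the root system, Weyl group, root lattice and weight lattice of $\g$. Let $\theta$ be the highest root and $\rho$ the Weyl vector. Roots have squared length $2$. We identify $\hat\h=\h\oplus\C K\oplus\C d$ with its dual, so that $K=\delta$, and we put $\kappa=p/q$.

A module for the universal affine vertex algebra $V^k(\g)$ is a smooth $\hat\g$--module of level $k$ with $d=-L(0)$. The last condition says that the Casimir operator acts by zero. Let $N$ be the maximal ideal of $V^k(\g)$, and write $L_k=L_k(\g)$.

For $x\in\h^*$, let $M(x)$ and $L(x)$ be the Verma module and the irreducible module of level $k$ whose highest weight restricts to $x-\rho$ on $\h$. Thus $L_k=L(\rho)$. We call $x$ an \emph{$L_k$--weight} if $L(x)$ is an $L_k$--module.

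A real root $\gamma=\alpha+n\delta$ defines the function $\gamma(x)=(\alpha|x)+n\kappa$ and the reflection $s_\gamma x=x-\gamma(x)\alpha$. Fix a coset $X\in\h^*/P$, and call $\gamma$ \emph{integral} if $\gamma(X)\subset\Z$. For a suitable point $o$, the integral roots are the functions
\begin{equation}\label{introots}
x\mapsto(\alpha|x-o)+np,\qquad n\in\Z,\quad \alpha\in\Delta_X:=\{\alpha\in\Delta\mid(\alpha|X)\subset\tfrac1q\Z\}.
\end{equation}
Let $\Pi_X$ be the base of the system of positive integral roots. For $x\in X$ put
\[
D(x)=\{\gamma\in\Pi_X\mid\gamma(x)\le0\}.
\]
We call $x$ \emph{dominant} if $\gamma(x)\ge0$ for all $\gamma\in\Pi_X$. The orbits of the group generated by the integral reflections are the \emph{linkage classes}, and each contains one dominant weight. By \cite{KK}, if $L(y)$ is a composition factor of $M(x)$, then $y$ is reached from $x$ by steps $x'\mapsto s_\gamma x'$, where $\gamma$ is positive and integral and $\gamma(x')>0$.

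\subsection{Kazhdan--Lusztig cells}
Let $\W\cong W\ltimes Q$ be the affine Weyl group, with generators $s_0,\dots,s_\ell$ and length function $l$. Let $w_J$ be the longest element of a finite parabolic subgroup $W_J$. We write $C_w$ for the Kazhdan--Lusztig basis, normalized by $C_s^2=(v+v^{-1})C_s$. We write $\mu$ for the symmetrized $\mu$-function of \cite{KL} and $\ba$ for Lusztig's $a$-function. We need the following facts.

\begin{itemize}
\item[(C1)] If $x\le_{LR}y$, then $\ba(x)\ge\ba(y)$, and equality implies $x\sim_{LR}y$. The same holds for $\le_L$ and $\le_R$. We have $\ba(w_J)=l(w_J)$, and $w\le_Lw_J$ if and only if $w$ is longest in $wW_J$. A left cell and a right cell in the same two-sided cell intersect \cite{L2}.
\item[(C2)] Every two-sided cell contains exactly one right cell whose elements have no left descent other than $s_0$ \cite{LX}.
\item[(C3)] Two-sided cells correspond to nilpotent orbits, and $\ba$ is the dimension of the Springer fibre. A two-sided cell containing a finite left cell is finite, and its orbit is then distinguished. Such an orbit is Richardson, so the cell contains an element $w_I$ \cite[II, IV]{L2}.
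\item[(C4)] Let $\bc$ be the two-sided cell of an element $e$ from \eqref{table}. By \cite{BO}, its asymptotic ring is a matrix ring, with the matrix units as its distinguished basis. Hence every left cell of $\bc$ meets every right cell of $\bc$ in exactly one element, and the left cell modules of $\C\W$ attached to $\bc$ are all isomorphic. By \cite{AB,Be} (see also \cite{BKK}), the module of the canonical left cell is $K(\mathcal B_e)\otimes\C$, and translations act on it as tensor products with line bundles.
\end{itemize}
By (C4), a left cell $\Gamma\subset\bc$ has $\dim H^*(\mathcal B_e)$ elements. Since $\dim\mathcal B_e=a$, we also have
\begin{equation}\label{growth}
(t-1)^{a+1}=0\quad\text{on the cell module of $\Gamma$, for every translation }t\in\W .
\end{equation}

\subsection{Twisting functors}\label{twisting}
Let $\alpha$ be a simple root of $\hat\g$, with Chevalley generators $e_\alpha$ and $f=f_\alpha$. For a $\hat\g$--module $M$, let $M_f$ be its Ore localization. Let $T_\alpha M$ be the cokernel of $M\to M_f$, twisted by the standard lift of $s_\alpha$. If $F$ is integrable, then
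\begin{equation}\label{tensor}
(F\otimes M)_f\cong F\otimes M_f,\qquad T_\alpha(F\otimes M)\cong F\otimes T_\alpha M .
\end{equation}
We recall two standard properties, which reduce to $\mathfrak{sl}_2$ (cf.\ \cite{AS,Ar1,GS}).
\begin{itemize}
\item[(T1)] The functor $T_\alpha$ is exact on weight modules with $e_\alpha$ locally nilpotent and with non-integral eigenvalues of $\alpha^\vee$. If $\alpha(x)\notin\Z$, it is an equivalence between the blocks of $L(x)$ and $L(s_\alpha x)$ in the category $\cO$ of $\hat\g$, and $T_\alpha L(x)=L(s_\alpha x)$.
\item[(T2)] If $\alpha(x)\in\Z_{\le0}$, then $f$ is injective on $L(x)$. The character of $T_\alpha L(x)$ is obtained from $\ch L(x)$ by replacing every $\ch M(y)$ by $\ch M(s_\alpha y)$, and $L(s_\alpha x)$ is its highest composition factor.
\end{itemize}
Versions of the next lemma appear in \cite{Ar2,GS}.

\begin{lemma}\label{preserve}
If $M$ is an $L_k$--module, then so are $M_f$ and $T_\alpha M$.
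\end{lemma}

\begin{proof}
Since $\ad f$ is nilpotent on $\hat\g$, the module $M_f$ is smooth. Let $u\in N$. By the commutator formula, $(\ad f)^jY(u,z)$ is a combination of fields of vectors in $N$. It vanishes for large $j$, because $\ad f$ shifts the $\h$--weight of these vectors without raising their conformal weight. Hence, for $m\in M_f$ and $r\gg0$,
\[
f^rY(u,z)m=\sum_j\binom rj\bigl((\ad f)^jY(u,z)\bigr)f^{r-j}m=0 .
\]
Thus $N$ annihilates $M_f$. Twists by the extended affine Weyl group are compositions of inner automorphisms of $\g$ and spectral flows, and these preserve $L_k$--modules \cite{Li}.
\end{proof}

A non-integral simple reflection $s_\alpha$ maps $\Pi_X$ onto $\Pi_{s_\alpha X}$ and preserves the numbers $\gamma(x)$. By (T1) and Lemma \ref{preserve}, it gives a bijection between the $L_k$--weights in the two cosets. We use this in two ways.

First, suppose that $\gamma\in\Pi_X$ is not a simple root of $\hat\g$. A simple root $\alpha$ with $(\alpha|\gamma)>0$ does not belong to $\Pi_X$, so it is not integral, and $s_\alpha$ lowers the height of $\gamma$. Hence finitely many such reflections make $\gamma$ simple. We refer to this by saying that \emph{we may assume that $\gamma$ is simple}. With (T2) we obtain:
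\begin{equation}\label{up}
\text{if $x$ is an $L_k$--weight, $\gamma\in\Pi_X$ and $\gamma(x)<0$, then $s_\gamma x$ is an $L_k$--weight.}
\end{equation}
In particular, the dominant weight linked to an $L_k$--weight is an $L_k$--weight.

Second, $\Delta_X=\Delta$ holds exactly for the $q^\ell$ cosets in $\frac1qP=P+\kappa P$. The extended affine Weyl group $W\ltimes\kappa P$ permutes them transitively, and an integral reflection fixes the coset. So each of them is reached from $P$ by non-integral simple reflections and diagram automorphisms. The classification of $L_k$--weights in any of these cosets is therefore the same as in $P$.

For $X=P$, the base $\Pi_X$ consists of $\gamma_0=-\theta+q\delta$ and the simple roots $\gamma_1,\dots,\gamma_\ell$ of $\g$. We transport this numbering to the other cosets in $\frac1qP$, identify the integral Weyl group with $\W$, and write $x_i=\gamma_i(x)$. We regard $D(x)$ as a set of vertices of the affine Dynkin diagram.

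Let $\lambda$ be the dominant weight linked to $x$, and let $w(x)$ be the longest element of $\W$ with $w(x)\lambda=x$. Then $D(x)$ is the left descent set of $w(x)$, and $w(\lambda)=w_{D(\lambda)}$. For linked weights put $\mu(x,y)=\mu(w(x),w(y))$. We write
\[
x\to y\quad\text{if}\quad\mu(x,y)\ne0\ \text{ and }\ D(x)\not\subset D(y).
\]
These are the relations which generate the preorder $w(x)\le_Lw(y)$.

\begin{lemma}\label{arrow}
Let $x\in\frac1qP$ and $i\in D(x)$, and assume that $\gamma_i$ is simple. Then
\[
\ch T_{\gamma_i}L(x)=\ch L(x)+\sum_{y:\ i\notin D(y)}\mu(x,y)\ch L(y).
\]
Consequently, if $x$ is an $L_k$--weight and $x\to y$, then $y$ is an $L_k$--weight. In each linkage class in $\frac1qP$, the $L_k$--weights form a union of left cells.
\end{lemma}

\begin{proof}
Let $C^*_w=\sum_{y\ge w}(-1)^{l(y)-l(w)}Q_{w,y}(1)\,y$ be the basis dual to $C_w|_{v=1}$. By \cite[Theorem 1.1]{KT}, the substitution $y\mapsto\ch M(y\lambda)$ sends $C_w^*$ to $\ch L(w\lambda)$ if $w$ is longest in $wW_{D(\lambda)}$. It sends the other $C_w^*$ to zero, since they are anti-invariant under a reflection fixing $\lambda$. If $sw<w$, the transpose of the multiplication formula in \cite{KL} is
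\[
sC^*_w=C^*_w+\sum_{z:\ sz>z}\mu(z,w)C^*_z .
\]
Now apply (T2) and Lemma \ref{preserve}.
\end{proof}

\section{Irreducible modules at level $-h+p/q$}\label{sec-irr}

In this section and the next, $(\g,p)$ is as in \eqref{table}. Since $L_k$ is quasi-lisse, the centre of $U(\g)$ has finite-dimensional image in Zhu's algebra of $L_k$. Hence there are only finitely many $L_k$--weights.

\subsection{A translation principle}
The next lemma adapts Jantzen's translation argument to intertwining operators. Translation functors defined by fusion go back to \cite{FM}.

\begin{lemma}\label{translation}
Let $x$ be an $L_k$--weight, and let $\nu\in x+P$ be dominant with $D(\nu)\subset D(x)$. Let $U$ be the irreducible finite-dimensional $\g$--module with extremal weight $\nu-x$, and let $\eta$ be its highest weight. Then $\nu$ and $\eta+\rho$ are $L_k$--weights.
\end{lemma}

\begin{proof}
Let $\hat\n_-$ act on $U$ by evaluation at $t=1$. We claim that the $\h$--weight $\nu-\rho$ occurs in the space of coinvariants $(U\otimes L(x))_{\hat\n_-}$. It occurs in $(U\otimes M(x))_{\hat\n_-}\cong U\otimes\C_{x-\rho}$. The maximal submodule of $M(x)$ is generated over $\hat\n_-$ by vectors of $\h$--weights $y-\rho$, where $L(y)$ is one of its composition factors. So it suffices to show that $|\nu-y|>|\nu-x|$ for these $y$, because then $\nu-y$ is not a weight of $U$.

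We have
\[
|\nu-s_\gamma x'|^2-|\nu-x'|^2=2\gamma(x')\gamma(\nu).
\]
This is non-negative at every step of a Kac--Kazhdan chain from $x$ to $y$. At the first step $\gamma(x)>0$, so $\gamma$ is not a sum of roots from $D(\nu)\subset D(x)$. Hence $\gamma(\nu)>0$ at this step, and the claim follows.

On $\mathbb P^1$, place $L(x)$ at $0$ and the Weyl module $V^k(U)$ at $1$. At $\infty$ place $M(\nu)$, twisted by the Chevalley involution of $\g$. As a module for $\g[t^{\pm1},(t-1)^{-1}]$, the tensor product of the last two modules is induced from the $(\h\oplus\hat\n_-)$--module $U\otimes\C_{\rho-\nu}$. The claim therefore gives a non-zero invariant functional $\psi$ on the tensor product of all three.

By propagation of vacua \cite[Chapters 9--10]{FBZ}, the three series obtained by applying the field of $u\in V^k(\g)$ to one argument of $\psi$ are expansions of one rational function. At $\infty$, the vector $u$ is first transformed by a change of coordinate, which preserves $N$. For $u\in N$ the expansion at $0$ vanishes, hence so do the other two. It follows that $N\cdot V^k(U)\neq V^k(U)$ and $N\cdot M(\nu)\ne M(\nu)$. Thus $N$ annihilates the irreducible quotients $L(\eta+\rho)$ and $L(\nu)$.
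\end{proof}

\subsection{Integral weights}
The action of $\W$ on $P$ depends only on $p$. For $x\in P$, let $r(x)$ be the number of positive roots $\alpha\in\Delta$ with $p\mid(\alpha|x)$. This is the number of reflections in $\W$ which fix $x$, and $r(\rho)=a$.

By Weyl's character formula, $\prod_{\alpha>0}(1-z^{(\alpha|x)})/(1-z^{(\alpha|\rho)})$ is a polynomial in $z$ whenever all $(\alpha|x)$ are positive. We can arrange this by adding a multiple of $p\rho$ to $x$. Counting zeros at a primitive $p$-th root of unity gives $r(x)\ge a$. If $\lambda$ is the dominant weight linked to $x$, we obtain from (C1)
\begin{equation}\label{ineq}
\ba(w(x))\ \ge\ l(w(\lambda))\ =\ r(x)\ \ge\ a .
\end{equation}
In particular, $\ba(w(x))\le a$ implies that $r(x)=a$ and $w(x)\sim_Lw(\lambda)$.

Let $\bc$ be the two-sided cell of $e$. Put
\[
\Lambda=\{\lambda\in P\text{ dominant}\mid w(\lambda)\in\bc\},\qquad n_p=|\Lambda|,\qquad
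\Sigma_\lambda=\{w\lambda\mid w\sim_Lw(\lambda)\}\quad(\lambda\in\Lambda).
\]
By \eqref{ineq}, the weights $x\in P$ with $w(x)\in\bc$ form the disjoint union of the finite sets $\Sigma_\lambda$, and each $\Sigma_\lambda$ is closed under $\to$. The module $L(x)$ is ordinary if and only if $D(x)\subset\{0\}$. By (C2) and (C4), each $\Sigma_\lambda$ contains exactly one such weight.

Let $\lambda^\circ$ be the dominant weight linked to $\rho$. By \cite[Theorem 4.2.1]{SYZ1}, the two-sided cell of $w(\lambda^\circ)$ corresponds to the dense orbit in the variety of nilpotent $u\in\g$ with $(\ad u)^{2p}=0$. The element $e$ lies in this variety, and $\dim\mathcal B_e=a=\ba(w(\lambda^\circ))$. So $e$ belongs to the dense orbit, and $\lambda^\circ\in\Lambda$.

Write $x\preceq y$ if $L(x)$ is a subquotient of $F\otimes L(y)$ for some integrable $\hat\g$--module $F$ of level zero.

\begin{lemma}\label{compare}
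Let $x\in P$ be an $L_k$--weight such that $x\preceq y$ for some $y\in\Sigma_{\lambda^\circ}$. Then $w(x)\in\bc$.
\end{lemma}

\begin{proof}
By \eqref{tensor} and (T1), non-integral simple reflections preserve $\preceq$. So when we consider one root $\gamma_i$, we may assume that it is simple. Then $i\notin D(y)$ if and only if $f=f_{\gamma_i}$ is locally nilpotent on $L(y)$. This shows that $x\preceq y$ implies $D(x)\subset D(y)$.

Let $\mathcal X$ be the set of weights in $P$ which are $\preceq$ some element of $\Sigma_{\lambda^\circ}$. We show that $\mathcal X$ is closed under $\to$. Suppose that $x\preceq y$ and $x\to x'$, and take $i\in D(x)\setminus D(x')$. The module $L(x')$ is isomorphic to its twist by $s_{\gamma_i}$. By Lemma \ref{arrow} it is a subquotient of $L(x)_f$, hence of $F\otimes L(y)_f$. So it is a subquotient of $F\otimes L(y)$ or of $F\otimes T_{\gamma_i}L(y)$. By the same lemma, $T_{\gamma_i}L(y)$ has finite length and its factors are indexed by $\Sigma_{\lambda^\circ}$. Thus $x'\in\mathcal X$.

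The left cell of $w(x)$ consists of $L_k$--weights, so it is finite. By (C3), the two-sided cell of $w(x)$ contains an element $w_I$. By (C1), the left cell of $w(x)$ meets the right cell of $w_I$. This gives $x'\in\mathcal X$ with $D(x')=I$. Hence $I\subset D(y')$ for some $y'\in\Sigma_{\lambda^\circ}$, that is,
\[
w(y')\le_Rw_I\sim_{LR}w(x).
\]
Therefore $\ba(w(x))\le a$. Equality holds by \eqref{ineq}, and (C1) gives $w(x)\in\bc$.
\end{proof}

\begin{proposition}\label{integral}
The set of $L_k$--weights in $P$ is $\bigsqcup_{\lambda\in\Lambda}\Sigma_\lambda$. In particular, $r(x)=a$ for every $L_k$--weight $x\in P$.
\end{proposition}

\begin{proof}
By \eqref{up} and Lemma \ref{arrow}, all elements of $\Sigma_{\lambda^\circ}$ are $L_k$--weights. Let $\lambda\in\Lambda$. The left cell of $w(\lambda^\circ)$ meets the right cell of $w(\lambda)$, so some $x\in\Sigma_{\lambda^\circ}$ has $D(x)=D(\lambda)$. By Lemma \ref{translation}, $\lambda$ is an $L_k$--weight. Then so is every element of $\Sigma_\lambda$.

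Conversely, let $L(x)$ be an ordinary $L_k$--module. Since $L_k$ is self-contragredient, skew-symmetry and adjunction give non-zero intertwining operators of types
\[
\binom{L(x)}{L(x)\ \ L_k}\qquad\text{and}\qquad\binom{L_k}{L(x)'\ \ L(x)} .
\]
In each case, the modes of the top component $U$ of the first argument span a quotient of the loop module $U[t^{\pm1}]$. Hence $x\preceq\rho$ and $\rho\preceq x$.

Take for $x$ the ordinary weight in $\Sigma_{\lambda^\circ}$. Lemma \ref{compare}, applied to $\rho\preceq x$, gives $\rho\in\Sigma_{\lambda^\circ}$. Applying the lemma again, we get $w(x)\in\bc$ for every ordinary $L_k$--weight $x$. Finally, by (C1), (C2) and Lemma \ref{arrow}, the left cell of any $L_k$--weight in $P$ contains an ordinary $L_k$--weight.
\end{proof}

\subsection{Non-integral weights}

\begin{proposition}\label{nonintegral}
Every $L_k$--weight lies in $\frac1qP$.
\end{proposition}

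\begin{proof}
Suppose not. By \eqref{up}, there is a dominant $L_k$--weight $\lambda$ in a coset $X$ with $\Delta_X\ne\Delta$. If $\eta\in P$ is orthogonal to $\Delta_X$, then all elements of $\lambda+\Z\eta$ are $L_k$--weights by Lemma \ref{translation}. Hence $\Delta_X$ has rank $\ell$.

We shall find dominant weights $\nu,\nu'\in X$ with $D(\nu)=D(\nu')\subset D(\lambda)$, such that $\nu'-\nu$ is $W$--conjugate to a highest weight $\eta$ with $r(\eta+\rho)>a$. Two applications of Lemma \ref{translation} then show that $\eta+\rho$ is an $L_k$--weight, which contradicts Proposition \ref{integral}. We choose $o$ in \eqref{introots}, and a positive system in $\Delta_X$, so that $\Pi_X$ bounds the standard alcove. The weights $\nu,\nu'$ will differ from $\lambda$ only along one factor $\Delta'$ of $\Delta_X$, and will be regular for that factor. Let $\rho'$ be the Weyl vector of $\Delta'$.

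\emph{Type $D_\ell$.} A proper subsystem of rank $\ell$ is a product of at least two systems $D_n$, $n\ge2$, on disjoint sets of coordinates, where $D_2=2A_1$ and $D_3=A_3$. Choose $\Delta'=D_n$ with $2n\le\ell$. Since $\Z^n\subset P$, we can choose $\nu$ so that the $\Delta'$--component of $\nu-o$ is $\rho'$ or $\rho'+(\frac12,\dots,\frac12)$. Put $j=p-\ell+1$, and obtain $\nu'$ by adding $j$ to the first coordinate of this component. The sum of its first two coordinates is then at most $2n-2+j\le p-1$. So $\nu$ and $\nu'$ are both regular dominant for $\Delta'$.

Here $\eta=j\varepsilon_1$ and $\eta+\rho=(p,\ell-2,\dots,1,0)$. Among the roots $\varepsilon_1\pm\varepsilon_i$, exactly one contributes to $r(\rho)$, while both of $\varepsilon_1\pm\varepsilon_\ell$ contribute to $r(\eta+\rho)$. The other roots contribute equally to both numbers. Hence $r(\eta+\rho)>a$.

\emph{Type $E_\ell$.} By the Borel--de Siebenthal classification, $\Delta_X$ has an irreducible factor $\Delta'$ whose Coxeter number $h'$ satisfies the bound in the table below. The heights of the roots $\alpha$ with $(\alpha|\theta)=1$, counted with multiplicity, fill the three intervals shown.
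\[
\begin{array}{c|c|c|c}
\g& h'\le{} &\text{heights}& m\\ \hline
E_6&3&[1,10],\ [3,8],\ [4,7]&8\\
E_7&8&[1,16],\ [4,13],\ [6,11]&11,\ 13\\
E_8&14&[1,28],\ [6,23],\ [10,19]&19,\ 23
\end{array}
\]
Let $m$ be the largest entry of the last column which is smaller than $p$, and put $j=p-m$. In all cases of \eqref{table} we have $p\le2m-h'-1$, that is, $h'+2j<p$.

Adding to $\lambda$ an element of the root lattice of $\Delta'$, we choose $\nu$ so that the $\Delta'$--component of $\nu-o$ is $\rho'+\omega$, with $\omega$ zero or minuscule. Put $\nu'=\nu+j\theta'$, where $\theta'$ is the highest root of $\Delta'$. Then $(\theta'|\nu'-o)\le h'+2j<p$, so both weights are regular dominant for $\Delta'$.

Here $\eta=j\theta$. The roots orthogonal to $\theta$ contribute equally to $r(\rho)$ and $r(\eta+\rho)$. The remaining contribution to $r(\rho)$ comes from the roots of height $p$ with $(\alpha|\theta)>0$. The roots of height $m$ with $(\alpha|\theta)=1$ contribute to $r(\eta+\rho)$, and by the table there is one more of these. Hence $r(\eta+\rho)>a$.
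\end{proof}

\subsection{Ordinary modules and extensions}

\begin{corollary}\label{serre}
Assertions {\rm(1)} and {\rm(2)} of Theorem \ref{main} hold. The $L_k$--weights lie in exactly $n_pq^\ell$ linkage classes, and they form one left cell of $\bc$ in each class. The category $\tO_k$ consists of all $V^k(\g)$--modules of finite length whose composition factors are indexed by $L_k$--weights.
\end{corollary}

\begin{proof}
The statement on weights follows from Propositions \ref{integral} and \ref{nonintegral} and Subsection \ref{twisting}. Objects of $\tO_k$ have finite length, since there are finitely many irreducible objects and the generalized weight spaces are finite-dimensional.

The $n_p$ irreducible ordinary modules lie in different linkage classes. On a self-extension in $KL_k$ the action of $\h$ is semisimple. Such an extension is therefore generated by two highest weight vectors, and it splits. This proves (1).

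Let $N^2$ be the ideal spanned by the vectors $u_{(n)}u'$ with $u,u'\in N$. A composition factor of $N/N^2$ would be an ordinary $L_k$--module $L(x)$ with $x$ linked to $\rho$ and $x\ne\rho$. There is no such module, so $N=N^2$. On an extension of two $L_k$--modules, the product of any two modes of vectors in $N$ is zero. By the iterate formula, $N^2$ acts on it by zero. This proves (2) and the last assertion.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Soergel bimodules}\label{soergel}
Let $\lambda\in\frac1qP$ be dominant, and put $J=D(\lambda)$. Let $R=S(\hat\h)$, graded by $\deg\hat\h=2$. The group $\W$ acts on $R$ through the integral reflections. Up to isomorphism, this action depends neither on $q$ nor on the coset. Write $R^I$ for the invariants of $W_I$.

We use singular Soergel bimodules \cite{Wi}, and $\Hom$ includes morphisms of all degrees. Up to shift, the indecomposable $(R^I,R^J)$--bimodules are indexed by the longest elements $w$ of the double cosets in $W_I\backslash\W/W_J$. Induction to $(R,R)$ gives the indecomposable Soergel bimodule indexed by $w$, whose class is $C_w$ \cite{EW}. Let $B_w$ be the indecomposable $(R,R^J)$--bimodule, normalized so that $B_w\otimes_{R^J}R$ is self-dual. The algebra
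\[
\mathcal A=\bigoplus_{x,y}\Hom(B_x,B_y)
\]
is non-negatively graded. Its part of degree $0$ is spanned by the identity maps, and $\Hom(B_x,B_y)$ has dimension $\mu(x,y)$ in degree $1$.

Let $R_{\mathfrak m}$ be the localization of $R$ at the origin. In the deformed category $\cO$ over $R_{\mathfrak m}$, an element $\xi\in\hat\h$ acts on the weight space of weight $\chi$ by $\chi(\xi)+\xi$. Fiebig \cite{F1,F2} identified its projective objects with the Braden--MacPherson sheaves on the moment graph of $\W/W_J$. The global sections of these sheaves are the bimodules $B_w$. We use his theorem in the following form, valid for all $p$.

\begin{theorem}[\cite{F1,F2}]\label{fiebig}
The deformed projective covers $P_w$ of the modules $L(w\lambda)$ satisfy
\[
\Hom(P_x,P_y)\cong R_{\mathfrak m}\otimes_R\Hom(B_x,B_y),
\]
compatibly with composition. Right multiplication by $r\in R^J$ corresponds to the element of the centre of the block which acts by $w(r)$ on the deformation of $M(w\lambda)$.
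\end{theorem}

A $\hat\g$--module of finite length with factors $L(w\lambda)$ is an object of the deformed category, where $\xi\in R$ acts as the nilpotent part of $\xi\in\hat\h$. Such modules therefore correspond to finite-dimensional right $\mathcal A$--modules on which left multiplication by $\hat\h$ is nilpotent.

Let $\hat\lambda\in\hat\h$ be the sum of $\hat\rho$ and the highest weight of $L(\lambda)$. It is fixed by $W_J$. Let $\mathsf q\in S^2\hat\h$ be the invariant quadratic form, and put
\[
\Omega=2\hat\lambda+\mathsf q\in R^J .
\]
The Casimir operator acts on the deformation of $M(w\lambda)$ by $w(\Omega)$, and $K-k$ acts by $\delta$. So the $V^k(\g)$--modules correspond to the $\mathcal A$--modules annihilated by $\delta$ and $\Omega$.

\subsection{A trace formula}
Let $\partial\colon R\to R^J$ be the Demazure operator of $w_J$. It sends $r$ to $\sum_{u\in W_J}(-1)^{l(u)}u(r)$ divided by the product of the positive roots of $W_J$. For a simple reflection $s$ put $\Theta_s=R\otimes_{R^s}R$.

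Let $B=\Theta_{s_{i_1}}\otimes_R\dots\otimes_R\Theta_{s_{i_n}}$ be a Bott--Samelson bimodule, regarded as an $(R,R^J)$--bimodule. Let $B^\vee$ be the reversed product, regarded as an $(R^J,R)$--bimodule. The Demazure operators make $R^s\subset R$ and $R^J\subset R$ Frobenius extensions. Hence $B^\vee$ is both left and right adjoint to $B$, up to shift. Let
\[
\iota\colon R^J\to B^\vee\otimes_RB,\qquad \epsilon\colon B^\vee\otimes_RB\to R^J
\]
be the unit of one adjunction and the counit of the other. For an endomorphism $\phi$ of $B$ put $\tr(\phi)=\epsilon\circ(1\otimes\phi)\circ\iota\in R^J$.

Let $\mathsf K$ be the field of fractions of $R$. Then $\mathsf K\otimes_RB=\bigoplus_{w\in\W/W_J}B^w$, where $r\in R^J$ acts on $B^w$ by $w(r)$.

\begin{lemma}\label{trace}
We have $\displaystyle\tr(\phi)=\sum_{w\in\W/W_J}(-1)^{l(w)}\,\partial\bigl(w^{-1}\Tr_{\mathsf K}(\phi\,|\,B^w)\bigr)$.
\end{lemma}

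\begin{proof}
We prove the formula for all endomorphisms of $\mathsf K\otimes_RB$, by induction on $n$. If $n=0$, then $\phi$ is multiplication by some $r$, and both sides equal $\partial(r)$.

Let $B=\Theta_s\otimes_RB'$. Then $\tr(\phi)=\tr(\phi')$, where $\phi'$ is the partial trace of $\phi$ over $\Theta_s$. After localization, $\Theta_s$ is the sum of the invertible bimodules $\mathsf K$ and $\mathsf K_s$. The unit and counit pair each of them with itself. Hence $\phi'=c_1\phi_1+c_s\phi_s$, where $\phi_1,\phi_s$ are the diagonal blocks of $\phi$, viewed as endomorphisms of $\mathsf K\otimes_RB'$, and $c_1,c_s\in\mathsf K$ do not depend on $\phi$.

If $\gamma$ is the root of $s$, the unit and counit are
\[
1\mapsto\tfrac12(\gamma\otimes1\otimes1+1\otimes1\otimes\gamma),\qquad r_1\otimes r_2\otimes r_3\mapsto r_1\frac{r_2-s(r_2)}{\gamma}r_3 .
\]
So the partial trace of left multiplication by $r$ is left multiplication by $r-s(r)$. Thus $c_1=1$ and $c_s=-1$, and the induction step follows.
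\end{proof}

The formula defines $\tr$ on all $(R,R^J)$--Soergel bimodules. It shows that $\tr$ has degree $-2l(w_J)$ and that $\tr(\phi\psi)=\tr(\psi\phi)$.

\subsection{The algebra $A_e$}
Now let $\lambda$ be a dominant $L_k$--weight. Then $w_J\in\bc$ and $l(w_J)=a$. Let $\Gamma$ be the left cell of $w_J$.

Call a singular Soergel bimodule \emph{negligible} if the indices $w$ of all its indecomposable summands satisfy $\ba(w)>a$. By (C1), the tensor product of a negligible bimodule with any singular Soergel bimodule is negligible. Also, $B_w$ is negligible if and only if $w\notin\Gamma$. Let $\oHom$ denote morphisms modulo those which factor through a negligible bimodule, and put
\[
E=\oHom(R^J,R^J),\qquad\overline{\mathcal A}=\bigoplus_{x,y\in\Gamma}\oHom(B_x,B_y).
\]
The ring $E$ is a non-zero graded quotient of $R^J$. Let $E_+$ be its ideal of elements of positive degree. If $\phi$ factors through a negligible $B''$, then $\tr(\phi)$ factors through $B^\vee\otimes_RB''$. Hence $\tr$ induces an $E$--valued trace on the quotient category.

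Write $C_xC_y=\sum_zh_{x,y,z}C_z$.

\begin{proposition}\label{free}
For $x,y\in\Gamma$, the $E$--module $\oHom(B_x,B_y)$ is free of graded rank
\begin{equation}\label{cartan}
v^a\,h_{x^{-1},y,w_J}.
\end{equation}
The symmetric $E$--bilinear form $\tr(\phi\psi)$ on $\overline{\mathcal A}$ is perfect.
\end{proposition}

\begin{proof}
By (C1), the index of a non-negligible indecomposable $(R^J,R^J)$--bimodule lies in $\Gamma\cap\Gamma^{-1}$. By (C4), this set is $\{w_J\}$. So in the quotient category, every $(R^J,R^J)$--bimodule is a sum of shifts of $R^J$.

Let $B,B'$ be Bott--Samelson bimodules. The two adjunctions pass to the quotient and give, up to shift,
\[
\oHom(B,B')\cong\oHom(R^J,B^\vee\otimes_RB'),\qquad\oHom(B',B)\cong\oHom(B^\vee\otimes_RB',R^J).
\]
Under these isomorphisms the trace form becomes composition. Since $B^\vee\otimes_RB'$ is a sum of shifts of $R^J$, both modules are free and the pairing is perfect. Both properties pass to direct summands.

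Inducing to $(R,R)$, we see that the graded rank of $\oHom(B_x,B_y)$ is the coefficient of $C_{w_J}$ in $C_{x^{-1}}C_y$, multiplied by a power of $v$ which is independent of $x$ and $y$. For $x=y=w_J$ the graded rank is that of $R$ over $R^J$, so this power is $v^a$.
\end{proof}

The next proposition is the main point of the proof.

\begin{proposition}\label{rigid}
The ideal $E_+$ is generated by $\delta$ and $\Omega$.
\end{proposition}

\begin{proof}
For $r\in R$ define a linear map
\[
\chi_r\colon\C[\W/W_J]\to E/\delta E,\qquad\chi_r(w)=(-1)^{l(w)}\partial(w^{-1}r).
\]
By Lemma \ref{trace}, its value on the class $\sum_w(\dim B^w)\,w$ of a bimodule $B$ is the trace of left multiplication by $r$ on $B$. This value is zero if $B$ is negligible. Under the identification $\C[\W/W_J]=\C\W\cdot C_{w_J}|_{v=1}$, the class of $B_w$ is $C_w|_{v=1}$. Hence $\chi_r$ factors through the cell module of $\Gamma$.

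We have
\[
R/\delta R=S(\h)[\hat\lambda],\qquad R^J/\delta R^J=S(\h)^{W_J}[\hat\lambda].
\]
The translation $t_\beta\in\W$ by $\beta\in pQ$ has even length. Modulo $\delta$, it fixes $\h$ and sends $\hat\lambda$ to $\hat\lambda+\beta$. Take $r=\hat\lambda^n$ with $n>a$. By \eqref{growth},
\[
0=\chi_r\bigl((t_{-\beta}-1)^n\bigr)=\partial\bigl((t_\beta-1)^n\hat\lambda^n\bigr)=n!\,\partial(\beta^n)\quad\text{in }E/\delta E .
\]
The powers $\beta^n$ span $S^n\h$, and $\partial$ maps $S^n\h$ onto $(S^{n-a}\h)^{W_J}$. Therefore all elements of positive degree in $S(\h)^{W_J}$ vanish in $E/\delta E$. Modulo $\delta$, the form $\mathsf q$ is such an element. So $E/\delta E$ is generated by $\hat\lambda=\Omega/2$, and the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Assertions (1) and (2) were proved in Corollary \ref{serre}. By that corollary, $\tO_k$ is the direct sum of $n_pq^\ell$ subcategories, one for each dominant $L_k$--weight $\lambda$. By Subsection \ref{soergel}, the summand attached to $\lambda$ consists of the finite-dimensional $\mathcal A$--modules annihilated by $\delta$, by $\Omega$ and by the identity maps of the $B_w$ with $w\notin\Gamma$. By Proposition \ref{rigid}, these are the modules over
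\[
A=\overline{\mathcal A}/E_+\overline{\mathcal A}.
\]

By Proposition \ref{free}, $A$ is a finite-dimensional graded symmetric algebra with graded Cartan matrix \eqref{cartan}. Its trace has degree $-2a$, so its top degree is $2a$. It has $|\Gamma|=\dim H^*(\mathcal B_e)$ irreducible modules. In degree one it has $\mu(x,y)$ arrows from $x$ to $y$. Since $\Gamma$ is a left cell, $A$ is indecomposable.

Next we show that $A$ depends only on $\bc$. Suppose that also $w_{J'}\in\bc$, and let $E'$ be the corresponding ring. Let $z$ lie in the right cell of $w_J$ and in the left cell of $w_{J'}$. Let $Z$ and $Z'$ be the indecomposable $(R^J,R^{J'})$-- and $(R^{J'},R^J)$--bimodules indexed by $z$ and $z^{-1}$. Up to shift, the graded multiplicity of $R^J$ in $Z\otimes_{R^{J'}}Z'$ is the Laurent polynomial
\[
h_{z,z^{-1},w_J}\big/h_{w_{J'},w_{J'},w_{J'}} .
\]
Numerator and denominator are invariant under $v\mapsto v^{-1}$, and by (C4) both have leading term $v^a$. So the quotient is $1$. The same argument applies to $Z'\otimes_{R^J}Z$. Thus $Z$ is invertible modulo negligible bimodules. Tensoring with $Z$ identifies the algebras $\overline{\mathcal A}$ for $J$ and $J'$, compatibly with the graded isomorphisms $E\cong\oHom(Z,Z)\cong E'$. Hence it identifies the two algebras $A$. We denote this algebra by $A_e$. This proves (3) and (4).

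The nilpotent part of $L(0)$ is left multiplication by $-d$. This is a central element of $A$ of degree $2$, so $d^{a+1}=0$ in $A$. Suppose that $d^a=0$ in $A$. The map $\chi_{d^a}$ takes values in the degree zero part $\C$ of $E$, and it would then vanish identically. Since $t_\beta d\equiv d+\beta/\kappa$ modulo $\delta$, evaluation on $(t_{-\beta}-1)^a$ would give $\partial(\beta^a)=0$ for all $\beta\in pQ$. This contradicts $\partial(S^a\h)=\C$, and (5) follows.\qed

\section{Proof of Theorem \ref{type}}

\subsection{The subregular levels}
Let $h-b\le p<h$. These are the cases of \eqref{table} with $a=1$, and $\bc$ is the cell of the simple reflections. So $\Lambda$ consists of the dominant weights with exactly one vanishing coordinate. Explicitly, if $m_0,\dots,m_\ell$ are the marks of the affine Dynkin diagram, then
\begin{equation}\label{np}
n_p=\#\Bigl\{(\lambda_0,\dots,\lambda_\ell)\in\Z_{\ge0}^{\ell+1}\ \Big|\ \sum_im_i\lambda_i=p,\ \text{exactly one $\lambda_i$ is zero}\Bigr\}.
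\end{equation}

Let $J=\{j\}$. By \cite{L1}, $\Gamma=\{z_0,\dots,z_\ell\}$, where $z_i=s_i\cdots s_j$ is the product along the path from $i$ to $j$ in the diagram. We have $C_{z_i}=C_{s_i}\cdots C_{s_j}$. Modulo the $C_w$ with $\ba(w)>1$, we have $C_sC_tC_s=C_s$ for adjacent $s,t$, and $C_sC_t=0$ for distinct commuting $s,t$. Hence the entry of \eqref{cartan} at $(z_i,z_{i'})$ is
\[
1+v^2\ \text{ if }i=i',\qquad v\ \text{ if $i,i'$ are adjacent},\qquad0\ \text{ otherwise}.
\]
Let $\epsilon_i$ be the element of degree two at the vertex $i$ with $\tr(\epsilon_i)=1$. For each edge $\{i,i'\}$, choose the two arrows to be dual under the trace form. Their two products are then $\epsilon_i$ and $\epsilon_{i'}$. Thus $A_e$ is the zigzag algebra.

By Lemma \ref{trace}, left multiplication by $\xi\in\hat\h$ has trace $\pm(\gamma_i|\xi)$ on $B_{z_i}$. So the nilpotent part of $\xi$ is
\begin{equation}\label{nilp}
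\sum_i\pm(\gamma_i|\xi)\,\epsilon_i .
\end{equation}
These elements span the socle $\operatorname{rad}^2A_e$. Hence the block of $\cO_k$ is the category of modules over $A_e/\operatorname{rad}^2A_e$. Since $A_e$ is self-injective, every non-projective indecomposable $A_e$--module is annihilated by the socle.

The diagram is bipartite, so the separated quiver of $A_e/\operatorname{rad}^2A_e$ consists of two copies of it, with the two bipartite orientations. The non-simple indecomposable modules therefore correspond to the non-simple indecomposable representations of these two Euclidean quivers. Assertion (1) now follows from the classification of these representations \cite{DR}.

\begin{proof}[Proof of Corollary \ref{D4}]
For $D_4$ and $p=4$, the equation in \eqref{np} is
\[
\lambda_0+\lambda_1+2\lambda_2+\lambda_3+\lambda_4=4 .
\]
Its only solution with exactly one zero is $(1,1,0,1,1)$. So $n_p=1$, and $KL_{k_m}$ is the category of finite-dimensional vector spaces. The zigzag algebra of the affine diagram of type $D_4$ is Morita equivalent to $\Lambda\C^2\rtimes Q_8$ \cite{HK}.
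\end{proof}

\begin{remark}
For $m=1$ we recover the number $405=5\cdot3^4$ found in \cite{AV1}. For every $m$, the projective cover of $L_{k_m}(D_4)$ is uniserial of length three. Its top and socle are $L_{k_m}(D_4)$, and its middle factor has highest weight $-\omega_2$. Since $(\gamma_0|d)=2m+1$, formula \eqref{nilp} shows that this module is logarithmic.
\end{remark}

\subsection{The remaining levels}
Let $p<h-b$. We use only Subsections \ref{twisting} and \ref{soergel}, which hold for all $p$. Let $\mathcal G$ be the graph whose vertices are the $L_k$--weights in $\W\rho$, with an edge between $x$ and $s_ix$ whenever $x_i<0$. It is bipartite, and it is connected by \eqref{up}.

Each edge of $\mathcal G$ carries non-split extensions in $\cO_k$ in both directions. To see this, we may assume that $\gamma_i$ is simple. Since $\mu(x,s_ix)=1$, the part of $\mathcal A$ of degree one gives a non-split extension
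\[
0\to L(x)\to M\to L(s_ix)\to0
\]
in the category $\cO$ of $\hat\g$. Put $f=f_{\gamma_i}$. The $f$--torsion of $M$ is a submodule which does not meet the socle $L(x)$, so it is zero. Thus $M\subset M_f=L(x)_f$, and $M$ is an $L_k$--module by Lemma \ref{preserve}. Its dual gives the opposite extension.

We now find a $4$-cycle in $\mathcal G$ which does not contain $\rho$. By \eqref{up}, an $L_k$--weight with negative coordinates at two non-adjacent vertices $t,u$ lies on a $4$-cycle, namely its orbit under $s_t$ and $s_u$.

Put $n=h-1-p\ge b$. Then $\rho_0=-n$, and all other coordinates of $\rho$ equal $1$. The branch vertex $c$ nearest to $0$ is at distance $b-1$ from it. Reflect $\rho$ successively at the vertices of the path from $0$ to $c$. The coordinates at which we reflect are $-n,1-n,\dots,b-1-n$, and they are all negative. We obtain an $L_k$--weight $x$ with $x_c=n-b+1$, with coordinate $b-n$ at the neighbours of $c$ outside the path, and with all other coordinates equal to $1$. Let $t,u$ be two of these neighbours.
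\begin{itemize}
\item If $n>b$, then $x_t,x_u<0$.
\item If $n=b$ and $\g\ne D_4$, we can choose $t$ with a neighbour $t'\ne c$. Then $x\to s_{t'}x\to s_cs_{t'}x$, because the descents $t$ and $u$ are lost in turn. The last weight is negative at $c$ and $t'$.
\item If $n=b$ and $\g=D_4$, then $w(x)=s_1s_3s_4$. In type $A_3$ one has $\mu(s_1s_3,\,s_1s_3s_2s_1s_3)=1$, and this is unchanged by right multiplication of both elements by $s_4$. The descent $4$ is lost, so $x\to s_1s_3s_2x$. The last weight is negative at $1$ and $3$.
\end{itemize}
By Lemma \ref{arrow}, all these weights are $L_k$--weights. In each case the coordinate at $0$ is positive on the resulting $4$-cycle, so the cycle does not contain $\rho$.

Since $\mathcal G$ is connected, some edge joins the cycle to a fifth vertex. Give these five edges a bipartite orientation. The resulting quiver is connected and is neither Dynkin nor Euclidean, so it is wild. Fix a non-split extension in $\cO_k$ for each arrow. A representation $(V_y)$ of the quiver then determines an extension of $\bigoplus_{\text{sources}}V_y\otimes L(y)$ by $\bigoplus_{\text{sinks}}V_y\otimes L(y)$. It is obtained from a direct sum of the fixed extensions by pull-back and push-out, so it belongs to $\cO_k$.

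The five irreducible modules are pairwise non-isomorphic. Hence a morphism between two such extensions is the same as a family of linear maps between the spaces $V_y$ which is compatible with the extension classes. This is a morphism of representations of the quiver. We have obtained an exact full embedding, which proves assertion (2).\qed

\end{document}
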